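\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\AB}{\ensuremath{\mathsf{AB}}}
\newcommand{\BA}{\ensuremath{\mathsf{BA}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof for Competing Sellers with Substitutable Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incumbent seller commits to a menu of lotteries, a rival who sells a substitute good responds, and a unit-demand buyer with known values visits them in the order he prefers. Babaioff, Grofman, Lucier, and Saxena recently determined the incumbent's optimal revenue and all mechanisms that attain it.

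We give a short, self-contained proof of their theorem that treats superior and inferior products together. Each menu is encoded by a concave function, and the two visiting orders become the two ways of composing these functions. Deterring the rival then requires an explicit curve to stay on one side of a line. The resulting bound on the incumbent's gain over Bertrand competition is one parameter times a concave function of that parameter. This shows at once that the optimal parameter is unique, which is the most laborious step of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

A seller who moves first can use her menu to influence a competitor. Lotteries that nobody buys in equilibrium still determine what the buyer would do if the competitor cut his price, and so they can make a price cut unattractive.

To make this concrete, let Alice and Bob sell goods that a unit-demand buyer values at $a>0$ and $b>0$. Alice commits to a mechanism, Bob answers with his own, and the buyer then deals with them one after the other, in either order. With posted prices alone, Alice earns her \emph{Bertrand revenue} $(a-b)_+=\max\{a-b,0\}$. \emph{How much more can she earn with lotteries, and which menus achieve it?}

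Lucier and Saxena~\cite{LS25} introduced this game for identical goods and proved approximation guarantees. Babaioff, Grofman, Lucier, and Saxena~\cite{BGLS26} solved it exactly for all known values $a,b$. Their proof, the only one we are aware of, develops the cases $a\ge b$ and $a<b$ separately. In the second case it solves a nonlinear differential equation implicitly. It then shows that the best solution is unique by estimating the second derivative of an implicitly defined function.

\subsection{Our Contribution.}

We give a simpler proof of their main theorem. Let $C\in(3.146,3.147)$ be the solution of $C-\ln C=2$ with $C>1$.

\begin{theorem}[Main Model; {\cite[Theorem 1.1]{BGLS26}}]\label{thm:main}
Fix buyer values $a,b>0$.
\begin{enumerate}
\item Alice's optimal mechanisms and her optimal revenue are exactly those described in Proposition~\ref{prop:char}. The payoffs of Alice, Bob, and the buyer are the same in all Stackelberg equilibria.
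\item There is a lottery $E$ such that the following holds for every optimal mechanism. Posting the price $b$ is a best response for Bob. Against it, an optimal plan for the buyer is to take $E$ from Alice first and to buy from Bob exactly when $E$ fails.
\item Alice's optimal revenue is larger than $(a-b)_+$ if $a<Cb$, and equal to it otherwise.
\item If $a<Cb$, all optimal mechanisms contain a common continuum of lotteries that ends at $E$.
\end{enumerate}
\end{theorem}

The proof uses only elementary calculus and convexity, and it assumes no result of~\cite{BGLS26}. It also yields one revenue formula for all values. If we scale so that $\min\{a,b\}=1$, Alice's optimal revenue is
\[
(a-b)_+ +\max\Bigl\{0,\ \sup_{0<w\le1} w\bigl(1-aK(w)\bigr)\Bigr\},
\]
where $K$ is the convex function defined in~\eqref{eq:KF}.

\subsection{Overview of our Proof}

\paragraph{Buyer's behavior.} We encode the two menus by concave \emph{cost functions} $A$ and $B$ on $[0,1]$. Up to a constant, $A(t)$ is the buyer's least expected cost of securing a good if he tries Alice first and has a fallback that costs $t$. He therefore chooses the order by comparing $A(B(1))$ with $B(A(1))$.

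\paragraph{Bob's best response.} Bob's best deviations make these two numbers equal, so we can write them down directly. He is held to revenue $R$ exactly when $A$ satisfies a differential inequality and lies below a line.

\paragraph{Alice's optimal mechanism.} Put $w=A(1)$. After a change of variable the differential inequality is linear, and it keeps the graph of $A$ above an explicit curve. The curve must then lie below the line, which gives $R\ge bwK(w)$. In the new variable, $K$ is a supremum of reciprocals of positive concave functions of $w$, so it is convex. Hence $w(1-aK(w))$ has at most one positive maximum. There the curve is tangent to the line, and the part of the curve beyond the point of tangency is shared by all optimal menus.

\subsection{Additional Related Work.}

\paragraph{Competing mechanisms.} Several ideas come from~\cite{BGLS26}, and we reprove them in the form we need. These are the buyer's effective type, Bob's single-lottery and double-lottery deviations, the two constraints they impose, and the equalizer menu. So are two devices in Lemma~\ref{lem:upper}: capping Alice's menu at the lottery that is bought, and beating Bob-first outcomes with a revenue guarantee of $a^2/(4b)$ when $a<b$. What is new is the description by composition, the change of variable that gives one inequality for all $a,b$, and the concavity argument. The last two replace the separate optimizations in~\cite[Lemmas B.4--B.7]{BGLS26}.

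\paragraph{Equalizers and composition orders.} For $a\ge b$, the shared part of Alice's menu presents Bob with a unit-elastic demand curve. Condorelli and Szentes~\cite{CS20} found such a curve in a hold-up problem, where it likewise makes a seller indifferent over a range of prices. Choosing the order in which to compose monotone functions has been studied as an optimization problem by Kawase, Makino, and Seimi~\cite{KMS16}.

\paragraph{Scope and Organization.} We treat the main model of~\cite{BGLS26}, and not its simultaneous or fixed-order variants. Section~\ref{sec:model} defines the game, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Two routine compactness arguments about the model are in Appendix~\ref{app:model}.

\section{Model and Preliminaries}\label{sec:model}

Alice and Bob each own one good, which is worthless to them. The buyer values Alice's good at $a$, Bob's at $b$, and the pair at $\max\{a,b\}$. All three know these values and are risk neutral, and the buyer's utility is his value minus his payments.

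\paragraph{Mechanisms.} A \emph{lottery} $(x,p)$ delivers the good with probability $x$ for an expected payment $p\ge0$. A \emph{menu} is a compact set of lotteries that contains $(0,0)$. Mechanisms with general message spaces give the same game (Observation~\ref{obs:menus}). A menu \emph{posts the price} $p$ if it contains $(1,p)$ and each of its lotteries $(x,p')$ has $p'\ge px$.

\paragraph{Timing.} Alice chooses a menu, and then Bob does. The buyer then chooses a \emph{plan}. It consists of an order, \AB\ (Alice first) or \BA\ (Bob first), a lottery of the first seller, and two lotteries of the second seller, one for when the first lottery succeeds and one for when it fails.

\paragraph{Stackelberg Equilibrium.} We use the conventions of~\cite{BGLS26}. The buyer maximizes his utility, then Bob's revenue, then Alice's. Any further tie-breaking does not affect payoffs. Bob maximizes his revenue and then Alice's, and such a response always exists (Observation~\ref{obs:exist}). Alice's revenue is thus a function of her menu. A menu is \emph{optimal} if it maximizes this function, and the Stackelberg equilibria are the profiles in which she offers an optimal menu.

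\paragraph{Normalization.} We scale money so that $\min\{a,b\}=1$ and write
\[
a=1+\alpha,\qquad b=1+\beta,\qquad \alpha,\beta\ge0,\qquad\alpha\beta=0 .
\]
The Bertrand revenue is $\alpha$. Alice's good adds $\alpha$ to the buyer's value if he holds Bob's good, and $\alpha+1$ if he does not. The same holds for Bob's good with $\beta$.

\paragraph{Cost Functions.} For $t\in[0,1]$, let
\[
U_A(t)=\max_{(x,p)}\bigl\{(\alpha+t)x-p\bigr\},\qquad A(t)=t-U_A(t)+U_A(0),
\]
where the maximum is over Alice's menu. A maximizer is \emph{optimal at type $t$}, and $A$ is Alice's \emph{cost function}. The \emph{line} of a lottery $(x,p)$ is
\[
t\mapsto(1-x)t+p-\alpha x+U_A(0).
\]
The function $A$ is the lower envelope of these lines, and a lottery is optimal at type $t$ exactly when its line meets $A$ at $t$. This gives three facts.
\begin{itemize}
\item $A$ is concave, its slopes lie in $[0,1]$, and $A(0)=0$. Hence $tA(1)\le A(t)\le t$.
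\item The smallest allocation that is optimal at type $t>0$ is $1-A'(t)$. Throughout, $A'$ denotes the left derivative.
\item A lottery $(x,p)$ that is optimal at type $t$ has price
\begin{equation}\label{eq:price}
p=\alpha x+A(t)-(1-x)t-U_A(0).
\end{equation}
For $t=0$, its line is $s\mapsto(1-x)s$, so $(1-x)s\ge A(s)$ for all $s\in[0,1]$.
\end{itemize}
We define $U_B$ and $B$ from Bob's menu in the same way, with $\beta$ in place of $\alpha$, and write his lotteries as $(y,q)$. The same facts hold for them.

\section{The Main Model}\label{sec:main}

Throughout this section, $R$ denotes a revenue level for Bob. We write $w=A(1)$ and, when $w>0$,
\[
\lambda=\frac{\beta}{w},\qquad u=\frac{1-w}{b},\qquad r=R-\beta .
\]

\subsection{Understanding Buyer Behavior}

\begin{lemma}\label{lem:buyer}
The buyer's best utilities in the orders \AB\ and \BA\ are, respectively,
\[
U_A(0)+U_B(0)+1-A(B(1))\qquad\text{and}\qquad U_A(0)+U_B(0)+1-B(A(1)).
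\]
The best \AB\ plans take from Alice a lottery optimal at type $B(1)$. From Bob they take one optimal at type $0$ after success and one optimal at type $1$ after failure.\footnote{We may assume that the choice is optimal on a branch of probability zero as well, since this changes no payoff.} The best \BA\ plans are symmetric.
\end{lemma}

\begin{proof}
Let $t=B(1)=1-U_B(1)+U_B(0)$. Taking $(x,p)$ from Alice and continuing optimally yields
\[
ax-p+xU_B(0)+(1-x)U_B(1)=(\alpha+t)x-p+U_B(1).
\]
The maximum is $U_A(t)+U_B(1)=\bigl(U_A(0)+t-A(t)\bigr)+\bigl(U_B(0)+1-t\bigr)$.
\end{proof}

\subsection{The Structure of Bob's Response}

Fix a menu of Alice with $0<w<1$, and define
\[
g(t,x)=\beta+(1-x)t-\lambda xA(t),\qquad h(t)=\beta+t-\frac{t-A(t)}{u}.
\]
Since $A(t)\ge tw$, we have
\begin{equation}\label{eq:g}
g(t,x)\le\beta+t(1-bx).
\end{equation}
The next lemma shows that $g$ and $h$ describe what Bob can earn in the two orders.

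\begin{lemma}\label{lem:bob}
Fix a menu of Bob and a utility-maximizing plan, and let $t=B(1)$.
\begin{enumerate}
\item If the plan has order \AB\ and takes allocation $x$ from Alice, Bob earns at most $g(t,x)$.
\item If it has order \BA\ and takes allocation $y$ from Bob, he earns at most $h(t)$. Equality requires $b(1-y)=(t-A(t))/u$.
\end{enumerate}
Conversely, for every $t\in[0,1]$ and every allocation $x$ optimal at type $t$, Bob has a menu that earns at least $g(t,x)$ and a menu that earns at least $h(t)$.
\end{lemma}

\begin{proof}
In order \AB, Lemma~\ref{lem:buyer} gives $A(t)\le B(w)$. By~\eqref{eq:price}, Bob is paid at most $\beta+t$ after Alice's lottery fails. After it succeeds, he sells some $(y,q)$ with $(1-y)w\ge B(w)\ge A(t)$, so $q\le\beta y\le\beta-\lambda A(t)$. Averaging with weights $1-x$ and $x$ gives $g(t,x)$.

In order \BA, we have $B(w)\le A(t)$. The line of the lottery $(y,q)$ that Bob sells has height $B(w)\le A(t)$ at $w$, and height at least $t$ at $1$. Its slope therefore satisfies
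\[
1-y\ge d:=\frac{t-A(t)}{1-w}.
\]
By~\eqref{eq:price},
\[
q\le\beta y+A(t)-(1-y)w\le\beta+A(t)-d(w+\beta)=\beta+t-bd=h(t),
\]
and equality requires $1-y=d$.

For the converse, add $(0,0)$ to each of the following menus. Both have $U_B(0)=0$, $B(1)=t$, and $B(w)=A(t)$. The buyer is then indifferent between the orders, and he breaks ties in Bob's favor.
\begin{itemize}
\item Bob offers $(y,\beta y)$ and $(1,\beta+t)$, where $1-y=A(t)/w\in[t,1]$. Then $B(s)=\min\{sA(t)/w,\,t\}$. It is optimal to take $x$ from Alice, followed by Bob's first lottery after success and his second after failure. This pays Bob $g(t,x)$.
\item Bob offers $(1-d,h(t))$, with $d\in[0,t]$ as above. Its line has intercept $t-d\ge0$ and passes through $(w,A(t))$ and $(1,t)$. It is optimal to take this lottery first, which pays Bob $h(t)$.\qedhere
\end{itemize}
\end{proof}

Because $g$ is nonincreasing in $x$, only the allocation $x=1-A'(t)$ matters for Bob's optimum. Rearranging $g(t,1-A'(t))\le R$ and $h(t)\le R$ gives the following conditions.

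\begin{definition}
Let $A$ be concave on $[0,1]$ with slopes in $[0,1]$, $A(0)=0$, and $0<w<1$. The pair $(A,R)$ is \emph{feasible} if
\begin{align}
A'(t)\bigl(t+\lambda A(t)\bigr)&\le r+\lambda A(t) &&\text{for all }t\in(0,1],\tag{AB}\label{eq:AB}\\
A(t)&\le(1-u)t+ur &&\text{for all }t\in[0,1].\tag{BA}\label{eq:BA}
\end{align}
\end{definition}

Condition~\eqref{eq:BA} at $t=0$ gives $R\ge\beta=g(0,x)$. Feasibility also implies $R>0$, since for $\beta=0$ condition~\eqref{eq:AB} gives $R\ge tA'(t)>0$ for small $t$.

\begin{corollary}\label{cor:feasible}
If $0<w<1$, then Bob's best-response revenue is at most $R$ if and only if $(A,R)$ is feasible.
\end{corollary}

\subsection{Alice's Optimal Mechanism}

\subsubsection{A Curve and a Line}

Fix $w\in(0,1]$ and $R>0$. For $\tau\in(0,1]$, define
\[
\phi(\tau)=\int_\tau^1s^{\lambda-1}\dd s,\qquad\psi(\tau)=\tau\int_\tau^1\frac{\phi(s)}{s^2}\dd s .
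\]
Thus $\phi(\tau)=(1-\tau^\lambda)/\lambda$ if $\beta>0$, and $\phi(\tau)=\ln(1/\tau)$ if $\beta=0$. The \emph{equalizer curve} is $\tau\mapsto(\theta(\tau),\omega(\tau))$, where
\[
\theta(\tau)=1-b(1-\tau)+\lambda R\,\psi(\tau),\qquad\omega(\tau)=w-R\,\phi(\tau).
\]
It passes through $(1,w)$ at $\tau=1$. Using $\tau\psi'=\psi-\phi$, we see that it solves the linear system
\begin{equation}\label{eq:ode}
\tau\theta'=\theta+\lambda\omega,\qquad\tau\omega'=r+\lambda\omega=R\tau^\lambda>0 .
\end{equation}
So its slope $\omega'/\theta'$ is the one that makes~\eqref{eq:AB} an equality.

Let $D(\tau)$ be the signed horizontal distance from the line in~\eqref{eq:BA} to the curve. Since $w-ur=1-u-uR$,
\begin{equation}\label{eq:D}
D(\tau):=\theta(\tau)-\frac{\omega(\tau)-ur}{1-u}=\frac Rw\,G_\tau(w)-b(1-\tau),
\quad\text{where}\quad
G_\tau(w):=w\,\frac{u+\phi(\tau)}{1-u}+\beta\psi(\tau).
\end{equation}
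Note that $G_\tau(w)$ does not depend on $R$ and is positive for $\tau<1$. We define
\begin{equation}\label{eq:KF}
K(w)=\sup_{0<\tau<1}\frac{1-\tau}{G_\tau(w)},\qquad F(w)=w\bigl(1-aK(w)\bigr),\qquad F^*=\sup_{0<w\le1}F(w).
\end{equation}

\begin{lemma}\label{lem:compare}
If $(A,R)$ is feasible, then $R\ge bwK(w)$, or equivalently $w-aR/b\le F(w)$. If in addition $D(\tau_0)=0$ for some $\tau_0\in(0,1)$, then $A(\theta(\tau))=\omega(\tau)$ for all $\tau\in[\tau_0,1]$.
\end{lemma}

\begin{proof}
Extend $A$ by $A(t)=t$ for $t<0$. Since $r\ge0$, conditions~\eqref{eq:AB} and~\eqref{eq:BA} still hold. Given $\tau_0\in(0,1)$, choose $t_0<1$ with $A(t_0)=\omega(\tau_0)$. For $t\in[t_0,1]$, define $\tau(t)\in[\tau_0,1]$ by $\omega(\tau(t))=A(t)$. This function is Lipschitz.

By~\eqref{eq:ode}, condition~\eqref{eq:AB} becomes $\tau'(t)\,(t+\lambda A(t))\le\tau(t)$ almost everywhere. Using~\eqref{eq:ode} again,
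\[
\frac{\mathrm d}{\mathrm dt}\,\frac{\theta(\tau(t))-t}{\tau(t)}=\frac{\tau'(t)\,(t+\lambda A(t))-\tau(t)}{\tau(t)^2}\le0 .
\]
The quotient on the left is zero at $t=1$, so $\theta(\tau_0)\ge t_0$. By~\eqref{eq:BA}, $t_0\ge(\omega(\tau_0)-ur)/(1-u)$. Hence $D(\tau_0)\ge0$ for every $\tau_0$, and~\eqref{eq:D} gives $R\ge bwK(w)$.

If $D(\tau_0)=0$, the monotone quotient is also zero at $t_0$. Then $\theta(\tau(t))=t$ on all of $[t_0,1]$, which is the second claim.
\end{proof}

\subsubsection{Optimizing the Bound}

We will see that $F$ bounds Alice's gain over her Bertrand revenue. We first determine when it is positive and show that its maximizer is then unique.

\begin{lemma}\label{lem:opt}
If $a\ge Cb$, then $F<0$ on $(0,1]$. If $a<Cb$, then $F^*>0$, and $F$ has a unique maximizer $w^*$. If $\beta>0$, then $F^*\ge1/(4b)$.
\end{lemma}

\begin{proof}
\emph{Uniqueness.} We have $1-u=w(1+\lambda)/b$ and $\int_0^1\phi(\tau s)\dd s=(1+\phi(\tau))/(1+\lambda)$. Therefore
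\begin{equation}\label{eq:G}
G_\tau(w)=b\int_0^1\phi(\tau s)\dd s+\beta\tau\int_\tau^1\frac{\phi(s)}{s^2}\dd s-w .
\end{equation}
For fixed $s$, the number $\phi(s)$ is a concave function of $w$. Indeed, it is constant if $\beta=0$. Otherwise it equals $\frac w\beta(1-s^{\beta/w})$, whose second derivative is $-\beta s^{\beta/w}(\ln s)^2/w^3$. So each $G_\tau$ with $\tau<1$ is positive, continuous, and concave in $w$. It follows that $K$ is convex and lower semicontinuous.

Suppose $F^*>0$. Since $F$ is upper semicontinuous and $F(w)\le w$, the supremum is attained. If it were attained at $w_1\ne w_2$, concavity of $F(w)/w=1-aK(w)$ would give
\[
F\Bigl(\frac{w_1+w_2}2\Bigr)\ge\frac{w_1+w_2}2\cdot\frac12\Bigl(\frac{F^*}{w_1}+\frac{F^*}{w_2}\Bigr)>F^*,
\]
a contradiction.

\emph{The sign when $\beta=0$.} Here $b=1$. Write $w=2-\varsigma+\ln\varsigma$, which is a bijection from $\varsigma\in[1,C)$ to $w\in(0,1]$. Then
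\[
G_\tau(w)=1-w-\ln\tau=\varsigma-1-\ln(\varsigma\tau)\ge\varsigma(1-\tau),
\]
and the ratio of the two sides tends to $1$ as $\tau\to1/\varsigma$. So $K(w)=1/\varsigma$ and $F(w)=w(1-a/\varsigma)$. This is positive somewhere if $a<C$, and negative everywhere otherwise.

\emph{The sign when $\beta>0$.} Here $a=1$. Let $x=1/(2b)$, and let Alice offer only $(0,0)$ and $(x,x/2)$. Then $A(t)=t-x(t-\frac12)_+$ and $w=1-x/2$. Take $R=\beta+\frac12=b(1-x)$. Condition~\eqref{eq:AB} follows from~\eqref{eq:g}, and~\eqref{eq:BA} holds because $r=\frac12$ and $u\le x$. Lemma~\ref{lem:compare} gives $F(w)\ge w-R/b=1/(4b)$.
\end{proof}

\subsubsection{The Equalizer Menu}

Suppose $a<Cb$. In this subsection we use the parameters $w=w^*$ and $R=R^*:=bw^*K(w^*)$.

\begin{lemma}\label{lem:tangent}
We have $r\ge0$ and $w<1$. There is a unique $\tau^*\in(0,1)$ with $D(\tau^*)=0$, and $t^*:=\theta(\tau^*)$ lies in $(r,1)$. The part of the curve with $\tau\ge\tau^*$ is the graph of a smooth, strictly increasing, strictly concave function $A^*$ on $[t^*,1]$. This function satisfies~\eqref{eq:AB} with equality, is tangent at $t^*$ to the line in~\eqref{eq:BA}, and has slope $R^*/b$ at $1$.
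\end{lemma}

\begin{proof}
If $\beta=0$, then $r=R>0$. If $\beta>0$, then $\phi\le1/\lambda$, so~\eqref{eq:G} gives $G_\tau(w)\le b/\lambda$. Hence $K(w)\ge\lambda/b$, which means $r\ge0$.

Let $\rho=R/b$. Then $\rho<w$, because $F^*=w-a\rho>0$. Consider the inverse slope $\sigma=\theta'/\omega'=(\theta+\lambda\omega)/(r+\lambda\omega)$. By~\eqref{eq:ode}, it satisfies $\tau\sigma'=(1-\lambda)\sigma+\lambda$ and $\sigma(1)=1/\rho$. Thus
\[
\sigma(\tau)=\frac1\rho-c\int_\tau^1s^{-\lambda}\dd s,\qquad\text{where}\quad c=\frac{1-\lambda(1-\rho)}{\rho}.
\]
We have $c>0$, since $\beta(1-\rho)=\rho-r<w$. So $\sigma$ is strictly increasing. Its limit at $0$ is $-\lambda/(1-\lambda)\le0$ if $\lambda<1$, and $-\infty$ otherwise. At the other end, $\sigma(1)>1/w\ge1/(1-u)$. Hence $\sigma(\tau^*)=1/(1-u)$ for exactly one $\tau^*\in(0,1)$.

Since $D'=\bigl(\sigma-\frac1{1-u}\bigr)\omega'$, the point $\tau^*$ is the unique minimizer of $D$. Our choice of $R$ says that $\inf_{\tau<1}D(\tau)/(1-\tau)=0$, so the minimum is $D(\tau^*)=0$. Then $0<D(1)=Ru/(1-u)$, which gives $u>0$ and $w<1$. Next, $\sigma(\tau^*)>1$ means $t^*>r$. The claims about $A^*$ follow from~\eqref{eq:ode}, because its slope $1/\sigma$ decreases strictly from $1-u$ to $\rho$.
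\end{proof}

For $t\in[t^*,1]$, define the lottery $E_t=(x_t,p_t)$ by
\[
x_t=1-(A^*)'(t),\qquad p_t=\alpha x_t+A^*(t)-(1-x_t)t .
\]
These lotteries are distinct. The last one is $E:=E_1=(1-R^*/b,\ \alpha+F^*)$. The \emph{canonical menu} consists of $(0,0)$ and all the $E_t$.

\begin{lemma}\label{lem:canonical}
The canonical menu has $U_A(0)=0$ and $A=A^*$ on $[t^*,1]$, and it satisfies~\eqref{eq:AB}.
\end{lemma}

\begin{proof}
The number $p_t-\alpha x_t$ is the intercept of the tangent to $A^*$ at $t$, so it is at least $ur\ge0$. Thus prices are nonnegative, $U_A(0)=0$, and the line of $E_t$ is that tangent. The lower envelope of the lines is $t$ on $[0,r]$, then $(1-u)t+ur$ on $[r,t^*]$, and then $A^*$.

On the first piece, \eqref{eq:AB} reads $t\le r$. On the third it is an equality. On the second, substitute the slope $1-u$, so that both sides are affine in $t$. The inequality holds at $t=t^*$ by tangency. At $t=r$ it reads $(1-u)(1+\lambda)r\le(1+\lambda)r$. So it holds in between.
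\end{proof}

\subsubsection{Bounding Alice's Revenue}

If Bob posts the price $b$ and the buyer visits Alice first, then~\eqref{eq:price} bounds her gain by $w-aR/b$, and Lemma~\ref{lem:compare} applies. We now show that other best responses of Bob cannot help her.

\begin{lemma}\label{lem:upper}
Suppose Bob best-responds with revenue $R$, and Alice earns $\alpha+\pi>0$.
\begin{enumerate}
\item If $w=0$, then $\pi\le-U_A(0)$. Otherwise $w<1$, and $\pi\le F(w')$ for some $w'\in(0,1)$.
\item If $\pi=F^*>0$, then $U_A(0)=0$, $A=A^*$ on $[t^*,1]$, $R=R^*$, $B(1)=1$, and the buyer takes $E$ from Alice first.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w=0$, then~\eqref{eq:price} bounds every payment to Alice by $\alpha-U_A(0)$.

Suppose $w=1$. Then $A(t)=t$, so Alice sells nothing to types below $1$, and Bob earns $b$ by posting that price. To pay him $b$, the buyer must either take allocation $0$ from Alice first, or buy Bob's good surely and reach Alice with type $0$. In both cases she earns nothing, contrary to our assumption.

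Now let $0<w<1$ and $t_0=B(1)$. By Corollary~\ref{cor:feasible}, $(A,R)$ is feasible.

\medskip\noindent\emph{Order \AB.} Let the buyer take allocation $x$ from Alice. Then $x>0$, since she earns something. Also $t_0>0$: otherwise~\eqref{eq:price} forces $\alpha>0$, so $\beta=0$ and $R\le g(0,x)=0$. By Lemma~\ref{lem:bob} and~\eqref{eq:g},
\[
\beta\le R\le g(t_0,x)\le\beta+t_0(1-bx).
\]
Hence $bx\le1$ and $R\le\tilde R:=\beta+1-bx=b(1-x)$.

We cap the menu at $x$. That is, we let $\tilde A$ equal $A$ on $[0,t_0]$ and follow the line of the chosen lottery on $[t_0,1]$. We mark quantities associated with $(\tilde A,\tilde R)$ by a tilde. The function $\tilde A$ is concave and $w\le\tilde w<1$, so $\tilde\lambda\le\lambda$ and $\tilde u\le u$. We check that $(\tilde A,\tilde R)$ is feasible.
\begin{itemize}
\item Condition~\eqref{eq:AB}. For $t\in[t_0,1]$, \eqref{eq:g} gives $\tilde g(t,x)\le\tilde R$. For $0<t\le t_0$, let $z=1-A'(t)\le x$. Since $g(t,z)\le R\le g(t_0,x)$,
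\[
\tilde g(t,z)=g(t,z)+(\lambda-\tilde\lambda)zA(t)\le g(t_0,x)+(\lambda-\tilde\lambda)xA(t_0)=\tilde g(t_0,x)\le\tilde R .
\]
\item Condition~\eqref{eq:BA}. For $t\le t_0$, we have $t-\tilde A(t)\ge u(t-r)_+\ge\tilde u(t-\tilde r)$. At $t=1$, we have $1-\tilde w=b\tilde u\ge\tilde u(1-\tilde r)$. In between, $\tilde A$ is affine.
\end{itemize}
Now~\eqref{eq:price} and Lemma~\ref{lem:compare} give
\[
\pi=\tilde w-a\tilde R/b-U_A(0)\le F(\tilde w).
\]

If $\pi=F^*>0$, then $U_A(0)=0$, $\tilde w=w^*$, and $\tilde R=R^*$. By Lemmas~\ref{lem:compare} and~\ref{lem:tangent}, $\tilde A=A^*$ on $[t^*,1]$. This function is strictly concave while $\tilde A$ is affine on $[t_0,1]$, so $t_0=1$ and $\tilde A=A$. The chosen lottery is then $E$, and $R^*=bwK(w)\le R\le\tilde R=R^*$.

\medskip\noindent\emph{Order \BA.} Let the buyer take allocation $y$ from Bob. We have $t_0<1$, since $0<R\le h(t_0)$ and $h(1)=0$. After Bob's lottery fails, Alice is paid at most $\alpha+w$. After it succeeds, she sells an allocation $x\le1-w$ for at most $\alpha x$. Therefore
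\[
\pi\le(1-y)w-y\alpha w=w(1-ay).
\]

If $\beta=0$, the buyer pays Bob $R\le yw$, so $y\ge K(w)$ and $\pi\le F(w)$. Suppose $\pi=F^*>0$. Then $w=w^*$ and $yw=R=R^*$. By Lemma~\ref{lem:compare}, $A=A^*$ on $[t^*,1]$, so $A(t_0)<w$. But $R=yw$ means $U_B(w)=0$, so $B(w)=w>A(t_0)$. The buyer then strictly prefers the order \AB, a contradiction.

If $\beta>0$, then $\alpha=0$ and $\pi>0$, so $y<1$. As $R\le h(t_0)\le R$, Lemma~\ref{lem:bob} gives $b(1-y)=(t_0-A(t_0))/u=t_0-r$. In particular $t_0>0$. Since~\eqref{eq:BA} is tight at $t_0$, we have $A'(t_0)\ge1-u$. Substituting this in~\eqref{eq:AB} gives
\[
b(1-y)=t_0-r\le u\bigl(t_0+\lambda A(t_0)\bigr)<ub .
\]
Hence $\pi<wu=w(1-w)/b\le1/(4b)\le F(w^*)$, by Lemma~\ref{lem:opt}.
\end{proof}

\subsection{Characterization of Optimal Mechanisms}

\begin{proposition}\label{prop:char}
Let $\min\{a,b\}=1$. We list payoffs in the order Alice, Bob, buyer.
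\begin{enumerate}
\item If $a\ge Cb$, a menu is optimal if and only if it posts the price $a-b$. Every equilibrium has payoffs $(a-b,\,0,\,b)$.
\item If $a<Cb$, a menu is optimal if and only if
\[
U_A(0)=0,\qquad A=A^*\text{ on }[t^*,1],\qquad\text{and \eqref{eq:AB} holds on $(0,t^*]$ with }R=R^*.
\]
The canonical menu is optimal. In every equilibrium, Bob posts the price $b$, the buyer takes $E$ from Alice first, and the payoffs are $(\alpha+F^*,\,R^*,\,1-w^*)$.
\end{enumerate}
\end{proposition}

This is the characterization of~\cite[Proposition 3.20]{BGLS26}, written in the variable $t$. A buyer with value $v=\alpha+t$ has utility $U_A(t)$ and allocation $1-A'(t)$. Condition~\eqref{eq:AB} is their lower bound $(t-r)/(t+\lambda A(t))$ on that allocation. Their upper bound $u$ on it for $t\le t^*$ follows from concavity. The conditions do not restrict lotteries that are optimal only at values above $a$.

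\begin{proof}
\emph{The case $a\ge Cb$.} Suppose Alice posts $a-b$. Under any plan, the buyer's expected value minus his payment to Alice is at most $b$, and buying from her alone gives him $b$. So every menu earns Bob zero, and buying from Alice alone is always optimal. By the buyer's tie-breaking, the payoffs are $(a-b,0,b)$.

Since $F<0$, Lemma~\ref{lem:upper} shows that no menu earns more than $\alpha=a-b$, and that earning $\alpha$ requires $w=0$ and $U_A(0)=0$. In that case every lottery has $p\ge\alpha x$, and $U_A(1)=1$ forces $(1,\alpha)$ to be in the menu. So Alice posts $a-b$.

\medskip\noindent\emph{The case $a<Cb$.} Consider a menu that satisfies the three conditions. The canonical menu is one, by Lemma~\ref{lem:canonical}. The line in~\eqref{eq:BA} is tangent to $A^*$ at $t^*$, so it lies above the concave function $A$. Thus $(A,R^*)$ is feasible, and Bob earns at most $R^*$.

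For $t\in(t^*,1]$, the smallest allocation optimal at type $t$ is $x_t$, and its price is $p_t$ by~\eqref{eq:price}. So the menu contains every such $E_t$, including $E$. If Bob posts $b$, then $B(t)=t$ and the two orders tie. It is then optimal to take $E$ and to buy from Bob exactly when $E$ fails. This plan pays Bob $R^*$ and Alice $\alpha+F^*$. Hence posting $b$ is a best response, and the tie-breaking rules give Alice at least $\alpha+F^*$.

By Lemma~\ref{lem:upper}, no menu earns more, so every menu that satisfies the conditions is optimal. Conversely, in any equilibrium Alice earns $\alpha+F^*$. The second part of Lemma~\ref{lem:upper} and Corollary~\ref{cor:feasible} then give the three conditions. They also show that $R=R^*$, that $B(1)=1$, and that the buyer takes $E$ first.

Finally, $B(1)=1$ implies that a lottery of Bob that is optimal at type $0$ has $y=0$. So $U_B(1)=U_B(0)=0$, and all his lotteries have $q\ge by$. The buyer's utility is $1-w^*$ by Lemma~\ref{lem:buyer}. Bob is paid only when $E$ fails, which happens with probability $R^*/b$. To earn $R^*$ he must then sell $(1,b)$, so he posts the price $b$.
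\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is Proposition~\ref{prop:char}, and part 3 follows from it and Lemma~\ref{lem:opt}. For $a<Cb$, parts 2 and 4 were shown in the proof above, with the continuum $\{E_t:t^*<t\le1\}$. For $a\ge Cb$, part 2 holds with $E=(1,a-b)$: every menu is a best response for Bob, and it is optimal for the buyer to take $E$, which never fails.
\end{proof}

\section*{AI Methodology}
\addcontentsline{toc}{section}{AI Methodology}

The proof and the text of this paper were produced by an AI system. They have not been independently refereed.

\appendix
\section{Missing Proofs: Model and Preliminaries}\label{app:model}

Both arguments below follow~\cite[Appendix A]{BGLS26}. There, a \emph{mechanism} is a measurable map from an uncountable standard Borel space of messages to distributions over allocations and nonnegative payments. Its image is weakly compact, and one message opts out.

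\begin{observation}\label{obs:menus}
Every menu is offered by some mechanism. Every mechanism can be replaced by a menu without changing the lotteries that utility-maximizing plans use with positive probability.
\end{observation}

\begin{proof}
The message space maps measurably onto any compact menu, which gives the first claim. For the second, only the allocation probability and the expected payment of a message affect payoffs, and a payment already made does not affect the buyer's next choice. Take all $(x,p)$ with $p\le\max\{a,b\}$ for which some message has allocation probability $x$ and expected payment at most $p$. This set is compact, because allocation probability is continuous and expected payment is lower semicontinuous on the image of the mechanism. The lotteries we added are strictly dominated, and those we dropped are strictly worse than opting out.
\end{proof}

\begin{observation}\label{obs:exist}
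For every pair of menus, the buyer has a plan that obeys his tie-breaking rule. For every menu of Alice, Bob has a best response that maximizes her revenue among his best responses.
\end{observation}

\begin{proof}
Plans form a compact set on which all payoffs are continuous, which gives the first claim. Now fix Alice's menu. A utility-maximizing plan uses at most two of Bob's lotteries, which we may take to cost at most $b$. It remains utility-maximizing if his other lotteries, apart from $(0,0)$, are deleted. So consider all choices of two lotteries in $[0,1]\times[0,b]$, together with a plan that is utility-maximizing for the resulting menus. By continuity of the buyer's utility, these choices form a compact set. Maximizing Bob's revenue and then Alice's over this set gives the required response.
\end{proof}

\end{document}
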